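\documentclass[11pt, leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Ex}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\ind}{\perp\!\!\!\perp}

\begin{document}

\title{On Total Positivity, Weak Limits and Conditional Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In general, conditional independence is neither preserved by weak limits nor testable. It is shown that both defects disappear under multivariate total positivity of order two (MTP2), provided that the conditioning variables have continuous distribution functions. The dimension is arbitrary, and neither a density nor smoothness is required. Furthermore, all MTP2 distributions on $\R^d$ are characterized: their copulas are given by MTP2 densities with respect to explicit sums of Lebesgue measures on diagonal subspaces. In particular, an MTP2 copula is absolutely continuous as soon as its bivariate marginals are, and weak convergence of MTP2 copulas to such a limit implies convergence in total variation.
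\end{abstract}

\section{Introduction}

Conditional independence is the basic relation behind graphical models, but it is a fragile one. To be specific, let $X$ be a random vector in $\R^d$, $d \ge 2$, and let $I, J, K$ be disjoint nonvoid subsets of $[d] := \{1,\ldots,d\}$. The relation $X_I \ind X_J \,|\, X_K$ may be lost in a weak limit, even if all univariate marginals are fixed. The statistical counterpart is the theorem of \cite{SP}: among distributions with a Lebesgue density, a level-$\alpha$ test of this relation has power at most $\alpha$ against every alternative.

This raises the question of which nonparametric classes are free of these defects. \cite{L} proves that limits in total variation preserve conditional independence, and \cite{BSGM} obtain weak closedness when the kernels or densities have a common modulus of continuity. Order constraints are known to help when one conditions on a single real variable, see \cite{SS}, \cite{BJ} and \cite{DM}. \cite{HSBS} construct tests which keep their level whenever one variable is stochastically increasing in the conditioning variables.

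Our first aim is to answer the question for total positivity, a standard constraint in graphical modelling \citep{FLSUWZ}. With $x \wedge y$ and $x \vee y$ denoting the coordinate-wise minimum and maximum, two notions have to be distinguished:
\begin{description}
\item[MTP2 function:] A function $h \ge 0$ such that $h(x) h(y) \le h(x \wedge y) h(x \vee y)$ for all $x, y$.
\item[MTP2 distribution:] A distribution $R$ on $\R^d$ such that
\begin{equation}
\label{eq:MTP2}
	R(A) R(B) \ \le \ R(A') R(B')
\end{equation}
for all Borel sets with $A' \supset A \wedge B$ and $B' \supset A \vee B$ (element-wise operations).
\end{description}
The classical theory of \cite{KR} assumes an MTP2 density with respect to a product measure. This assumption does not survive weak limits. The second notion does, as shown by \cite{CMS}; see \cite{MW} for the closely related concept of affiliation and \cite{FW} for conditional versions.

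Our second aim is to determine which distributions satisfy \eqref{eq:MTP2}. For log-concave measures, the analogous problem was solved by \cite{B}. For $d = 2$, \cite{DM} show that the conditional distributions may be chosen to be point masses or to have totally positive densities. We are not aware of a description for $d \ge 3$, where singular parts of several dimensions may coexist.

Section~\ref{Sec:Structure} provides this description in every dimension. In Section~\ref{Sec:Limits} it is shown that weak convergence of MTP2 copulas implies convergence in total variation, up to the singular mass of the limit. It is shown next that expected conditional covariances are Lipschitz continuous with respect to the Prokhorov metric. This yields weak closedness of conditional independence, and the same tools give a test with finite-sample level and uniform power. The proofs are collected in Section~\ref{Sec:Proofs}.

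\section{Totally positive distributions}
\label{Sec:Structure}

A random vector is called MTP2 if its distribution is. A box is a product of intervals, and we write $(a,u] := \prod_i (a_i,u_i]$. Isotonic means Borel measurable and non-decreasing in each coordinate.

\subsection{Reduction to copulas}

Let $X_i$ have distribution $P_i$ and distribution function $F_i$. Let $V$ be uniform on $(0,1)^d$ and independent of $X$, and set
\begin{equation}
\label{eq:transform}
	U_i \ := \ (1 - V_i) F_i(X_i\,-) + V_i F_i(X_i) .
\end{equation}
Then $U_i$ is uniform on $(0,1)$, and $X_i = F_i^{-1}(U_i)$ almost surely \citep{Ru}. A \textsl{copula} is a distribution with such uniform marginals, and $\LL(U)$ is called the copula of $X$. The following facts are essentially known, cf.\ \cite{CMS}.

\begin{Lemma}
\label{Lem:Basic}
\textbf{(i)} Weak limits of MTP2 distributions are MTP2.\\
\textbf{(ii)} The MTP2 property is preserved by passing to subvectors, by isotonic transformations of single coordinates, and by conditioning on a box.\\
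\textbf{(iii)} $X$ is MTP2 if and only if its copula is.
\end{Lemma}

\subsection{Densities}

The reference measure has to record which coordinates are tied at which level.

\begin{Definition}[Linkage]
A \textsl{linkage} is a family $S = (S_{ij})_{i,j \in [d]}$ of Borel subsets of $(0,1]$ such that for each $v \in (0,1]$, the condition $v \in S_{ij}$ defines an equivalence relation $i \sim_v j$ on $[d]$. For nonvoid $b \subset [d]$, let $E_b$ be the set of all $v$ such that $b$ is an equivalence class of $\sim_v$. Let $\lambda_b$ be the image of Lebesgue measure on $E_b$ under $v \mapsto (v,\ldots,v) \in \R^b$. With $\pi$ running through the partitions of $[d]$, set
\begin{align*}
	\Lambda_S \ &:= \ \sum_\pi \lambda_\pi , \qquad \lambda_\pi \ := \ \bigotimes_{b \in \pi} \lambda_b , \\
	L_S \ &:= \ \bigl\{ u \in (0,1]^d : \sign(u_i - v) = \sign(u_j - v) \ \text{whenever} \ v \in S_{ij} \bigr\} .
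\end{align*}
\end{Definition}

If $S_{ij} = \emptyset$ for all $i \ne j$, then $\Lambda_S$ is Lebesgue measure on $L_S = (0,1]^d$.

\begin{Theorem}
\label{Thm:Structure}
For a copula $R = \LL(U)$, the following two statements are equivalent:
\begin{description}
\item[(i)] $R$ is MTP2.
\item[(ii)] For some linkage $S$, the copula $R$ has a Borel density $h : \R^d \to [0,\infty)$ with respect to $\Lambda_S$ which is an MTP2 function and vanishes outside $L_S$.
\end{description}
If (i) holds, one may take for $S_{ij}$ the set of points at which
\[
	N_{ij} \ := \ \bigl\{ v \in [0,1] : \Pr(U_i \le v, U_j \le v) = v \bigr\}
\]
has Lebesgue density one from the left. Moreover, the absolutely continuous part of $R$ has a Lebesgue density $g$ with
\begin{equation}
\label{eq:envelope}
	g(u) \ \le \ \prod_{i < j} |u_i - u_j|^{-1} .
\end{equation}
\end{Theorem}

Note that the MTP2 inequality for $h$ holds at all pairs of points, without an exceptional null set. The singular part of $R$ is a finite sum of measures with Lebesgue densities on linear subspaces, so fractal components are impossible. Its total mass is the probability of a tie,
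\[
	\tau(R) \ := \ \Pr(U_i = U_j \ \text{for some} \ i \ne j) .
\]

\begin{Example}
Let $N \subset [0,1]$ be closed with $0, 1 \in N$, for instance a Cantor set of positive measure. Let $U_1$ be uniform. Set $U_2 := U_1$ if $U_1 \in N$, and otherwise draw $U_2$ uniformly from the gap of $N$ containing $U_1$. Let $U_3$ be uniform and independent of both. Then (ii) holds with $S_{12} = N \setminus \{0\}$ and $S_{13} = S_{23} = \emptyset$. On the unit cube, $h(u) = 1$ if $u_1 = u_2 \in S_{12}$, and $h(u) = 1/\ell$ if $u_1, u_2$ lie in a common gap of length $\ell$. Elsewhere $h = 0$.
\end{Example}

Whether an MTP2 distribution belongs to the classical setting can now be read off from pairs of coordinates.

\begin{Corollary}
\label{Cor:Pairs}
For an MTP2 vector $X$ with copula $R$, the following three statements are equivalent:\\[1ex]
\textbf{(i)} $\LL(X)$ has a density with respect to $\bigotimes_i P_i$ which is an MTP2 function.\\
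\textbf{(ii)} $\LL(X_i,X_j) \ll P_i \otimes P_j$ for all $i \ne j$.\\
\textbf{(iii)} $\tau(R) = 0$.
\end{Corollary}

\section{Weak limits}
\label{Sec:Limits}

\subsection{Total variation}

We write $\|R - R'\|_{\rm TV} := \sup_B \bigl( R(B) - R'(B) \bigr)$. For log-concave densities, weak convergence to a density implies convergence in this distance \citep{CS}. Here is the counterpart for total positivity.

\begin{Theorem}
\label{Thm:TV}
Let $(R_n)_n$ be MTP2 copulas converging weakly to $R$, and let $g_n, g$ be the Lebesgue densities of their absolutely continuous parts. Then $\liminf_n g_n \ge g$ almost everywhere, and
\[
	\limsup_{n \to \infty} \|R_n - R\|_{\rm TV} \ \le \ \tau(R) .
\]
\end{Theorem}

\begin{Remark}[Sharpness]
The bound is attained for every MTP2 copula $R = \LL(U)$. Indeed, the copulas $R_n$ of $(\lceil n U_i \rceil)_{i}$ are MTP2 and converge weakly to $R$. They are absolutely continuous, so $\|R_n - R\|_{\rm TV} \ge \tau(R)$.
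\end{Remark}

\begin{Corollary}
\label{Cor:TV}
Let $(X^n)_n$ be MTP2 vectors converging in distribution to a vector $X$ which satisfies the conditions of Corollary~\ref{Cor:Pairs}. If the univariate marginals converge in total variation, then so do the joint distributions.
\end{Corollary}

\subsection{Conditional independence}

For conditional expectations, singular parts are no obstacle.

\begin{Theorem}
\label{Thm:Conditional}
Let $U, U'$ be MTP2 vectors with uniform marginals, defined on one probability space, such that $\Pr(\|U - U'\|_\infty > \delta) \le \delta$. Then for nonvoid $K \subset [d]$ and isotonic $\phi, \chi : \R^d \to [0,1]$,
\begin{align}
\label{eq:cond1}
	\Ex \Bigl( \bigl( \Ex(\phi(U) \,|\, U_K) - \Ex(\phi(U') \,|\, U_K') \bigr)^2 \Bigr) \ &\le \ (8d + 4) \delta , \\
\label{eq:cond2}
	\bigl| \Ex \Cov(\phi(U), \chi(U) \,|\, U_K) - \Ex \Cov(\phi(U'), \chi(U') \,|\, U_K') \bigr| \ &\le \ (8d + 4) \delta .
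\end{align}
\end{Theorem}

This leads to the main result about conditional independence.

\begin{Theorem}
\label{Thm:Closed}
Let $(X^n)_n$ be MTP2 vectors converging in distribution to $X$, and let $X^n_I \ind X^n_J \,|\, X^n_K$ for all $n$. Suppose that for each $k \in K$, the distribution function of $X^n_k$ converges uniformly to $F_k$. Then $X_I \ind X_J \,|\, X_K$.
\end{Theorem}

Uniform convergence is automatic if $F_k$ is continuous. In particular, for any graph on $[d]$, the MTP2 copulas with the global Markov property form a weakly compact set.

\begin{Remark}
The condition on the marginals cannot be dropped. If $W$ is uniform on $(0,1)$, then $X^n = (W, W, W/n)$ is MTP2 and $X^n_1 \ind X^n_2 \,|\, X^n_3$, whereas this relation fails for the limit $(W,W,0)$.

Nor can MTP2 be weakened to positive association. Let $Z_n$ be uniform on $\{0,\ldots,n-1\}$ and independent of $W$. Then $X^n = \bigl( W, W, (Z_n + W)/n \bigr)$ has uniform marginals, and it is associated, being an isotonic function of independent variables. Again $X^n_3$ determines $W$, but in the limit the third coordinate is independent of $W$.
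\end{Remark}

\subsection{A test}

Let $X$ be MTP2 with $F_k$ continuous for $k \in K$, and let $m := \#K$. With the standard Gaussian distribution function $\Phi$, let $\xi$ and $\zeta$ be the averages of $\Phi(X_i)$ over $i \in I$ and $i \in J$, respectively. Set
\[
	\psi \ := \ \Ex \Cov(\xi, \zeta \,|\, X_K) .
\]
Suppose we observe $2n$ independent copies of $X$, and let $\ell := \lceil n^{1/(m+1)} \rceil$. For each $k \in K$, cut the $k$-th axis at the empirical $(c/\ell)$-quantiles, $0 < c < \ell$, of the first $n$ observations. This defines at most $\ell^m$ cells. Within each cell, group the remaining $n$ observations into disjoint pairs in the order of their indices, leaving out at most one observation per cell. Define
\[
	\hat\psi \ := \ \frac{1}{n} \sum_{\text{pairs} \ \{a,b\}} (\xi_a - \xi_b)(\zeta_a - \zeta_b) .
\]

\begin{Theorem}
\label{Thm:Test}
One has $\psi \ge 0$, with equality if and only if $X_I \ind X_J \,|\, X_K$. For $\alpha \in (0,1)$, with probability at least $1 - \alpha$,
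\[
	|\hat\psi - \psi| \ \le \ \delta_n
	\ := \ \frac{m}{2\ell} + \frac{\ell^m}{4n} + (m+2) \sqrt{\frac{\log((2m+4)/\alpha)}{n}}
	\ = \ O \bigl( n^{-1/(m+1)} \bigr) .
\]
\end{Theorem}

Thus the test which rejects if $\hat\psi > \delta_n$ has level $\alpha$. Its power is at least $1 - \alpha$ against every such MTP2 distribution with $\psi > 2\delta_n$, no matter how singular $\LL(X_K)$ is. Pairs of observations are also the basis of the tests of \cite{HSBS}. We do not claim that the rate of $\delta_n$ is optimal.

\section{Proofs}
\label{Sec:Proofs}

\subsection{Correlation inequalities}

The basic tool is the four functions theorem of \cite{AD} in the form given by \cite{KR}. Since we allow infinite values, with $0 \cdot \infty := 0$, we recall the argument.

\begin{Lemma}
\label{Lem:4F}
Let $\mu$ be a product of $d$ $\sigma$-finite measures on $\R$, and let $f_1, \ldots, f_4 : \R^d \to [0,\infty]$ be Borel functions with
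\begin{equation}
\label{eq:4F}
	f_1(x) f_2(y) \ \le \ f_3(x \wedge y) f_4(x \vee y) \quad\text{for all} \ x, y .
\end{equation}
Then $\int f_1 \, \d\mu \int f_2 \, \d\mu \le \int f_3 \, \d\mu \int f_4 \, \d\mu$.
\end{Lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lem:4F}]
Let $d = 1$ and $x < y$. The numbers $a = f_1(x) f_2(y)$, $b = f_1(y) f_2(x)$, $c = f_3(x) f_4(y)$ and $e = f_3(y) f_4(x)$ satisfy $a, b \le c$ and $ab \le ce$. This implies $a + b \le c + e$. Indeed, the cases $c = 0$ and $c + e = \infty$ are trivial, and otherwise $c(c + e - a - b) \ge (c-a)(c-b) \ge 0$. Now integrate over $\{x < y\}$, and use \eqref{eq:4F} on $\{x = y\}$. This case shows that \eqref{eq:4F} is preserved when one coordinate is integrated out, so the general case follows by induction.
\end{proof}

\begin{Lemma}
\label{Lem:Monotone}
Let $X$ be MTP2, and let $\phi, \chi : \R^d \to [0,1]$ be isotonic.
\begin{description}
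\item[(i)] If $A, B$ are boxes of positive probability with $A \wedge B \subset A$ and $A \vee B \subset B$, then
$\Ex(\phi(X) \,|\, X \in A) \le \Ex(\phi(X) \,|\, X \in B)$.
\item[(ii)] $\Cov(\phi(X), \chi(X) \,|\, X \in A) \ge 0$ for any box $A$ of positive probability.
\item[(iii)] $\Cov(\phi(X), \chi(X) \,|\, X_K) \ge 0$ and $\Ex(\phi(X) \,|\, X_K) = f(X)$ almost surely, for some isotonic $f : \R^d \to [0,1]$ depending only on the coordinates in $K$.
\item[(iv)] Suppose that $X \in [0,1]^d$, and let $\bar{X}_I$ be the average of $(X_i)_{i \in I}$. Then $X_I \ind X_J \,|\, X_K$ if and only if $\Ex \Cov(\bar{X}_I, \bar{X}_J \,|\, X_K) = 0$.
\end{description}
\end{Lemma}

Part~(ii) is the inequality of \cite{FKG}, and the argument for part~(iv) is that of \cite{N}.

\begin{proof}[\bf Proof of Lemma~\ref{Lem:Monotone}]
Let $R = \LL(X)$. For increasing Borel sets $W, W'$, inequality~\eqref{eq:MTP2} gives
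\[
	R(A \cap W) R(B) \le R(A) R(B \cap W) , \qquad
	R(A \cap W) R(A \cap W') \le R(A) R(A \cap W \cap W') .
\]
Integration over the level sets of $\phi$ and $\chi$ yields (i) and (ii).

As to (iii), condition on the dyadic cube of side $2^{-n}$ containing $X_K$. The first claim follows from (ii) and martingale convergence. By (i), the conditional mean of $\phi(X)$ is an isotonic function on the cubes of positive probability. Extend it to an arbitrary cube by taking the supremum over all cubes of positive probability below it, with $\sup \emptyset := 0$. This defines isotonic functions $f_n$, and $f := \limsup_n f_n$ is as required.

In (iv), only sufficiency needs a proof. By (iii), $\Cov(\bar{X}_I, \bar{X}_J \,|\, X_K) = 0$ almost surely. Let $\phi$ and $\chi$ be monomials in $x_I$ and $x_J$, respectively. For large $c$, the functions $\phi$, $\chi$, $c \bar{x}_I - \phi$ and $c \bar{x}_J - \chi$ are isotonic on $[0,1]^d$. Hence, by (iii),
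\[
	0 \ \le \ \Cov(\phi(X), \chi(X) \,|\, X_K) \ \le \ c^2 \Cov(\bar{X}_I, \bar{X}_J \,|\, X_K) \ = \ 0 .
\]
Almost surely, all mixed conditional moments of the bounded vectors $X_I$ and $X_J$ therefore factorize. This proves conditional independence.
\end{proof}

The next inequality takes the place of a smoothness assumption. Here $\one_K$ is the indicator vector of $K$, and $\one := \one_{[d]}$.

\begin{Lemma}
\label{Lem:Shift}
If $U$ is MTP2 with uniform marginals and $f : \R^d \to [0,1]$ is isotonic, then
\[
	\Ex \bigl( f(U + s \one_K) - f(U - s \one_K) \bigr) \ \le \ 2 s \, \#K \quad\text{for all} \ s \ge 0 .
\]
\end{Lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lem:Shift}]
Translates of $f$ are isotonic. By telescoping, it is thus enough to prove $\Ex f(U + s e_1) \le \Ex f(U) + s$, where $e_1$ is the first unit vector. For an integer $n$ and $1 \le c \le n$, let
\[
	\theta(v,c) \ := \ \Ex \bigl( f(v, U_2, \ldots, U_d) \,\big|\, c - 1 < n U_1 \le c \bigr) .
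\]
This is isotonic in $v$ and, by Lemma~\ref{Lem:Monotone}~(i), in $c$. With $l := \lceil ns \rceil$,
\[
	\Ex f(U + s e_1)
	\ \le \ \frac{1}{n} \sum_{c=1}^n \theta \Bigl( \frac{c + l}{n}, c \Bigr)
	\ \le \ \frac{1}{n} \sum_{c'=1}^n \theta \Bigl( \frac{c' - 1}{n}, c' \Bigr) + \frac{l+1}{n}
	\ \le \ \Ex f(U) + \frac{l+1}{n} .
\]
In the second step, summand $c$ is bounded by summand $c' = c + l + 1$ if $c' \le n$, and by one otherwise. Now let $n \to \infty$.
\end{proof}

\subsection{Proofs for Section~\ref{Sec:Structure}}

\begin{proof}[\bf Proof of Lemma~\ref{Lem:Basic}]
We begin with a criterion. Let $D$ be dense in $\R$, and suppose that for every finite grid with cut points in $D$, the $R$-probabilities of the cells form an MTP2 function of the cell index. Then $R$ is MTP2. For compact $A, B$, apply Lemma~\ref{Lem:4F} with counting measure to these probabilities, restricted to the cells meeting $A$, $B$, $A \wedge B$ and $A \vee B$, respectively. All four sets are compact, so refining the grid gives \eqref{eq:MTP2}. Inner regularity extends this to Borel sets.

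Part~(i) follows by taking for $D$ the points which are not atoms of any marginal of the limit. Part~(ii) holds because the maps in question commute with $\wedge$ and $\vee$, and boxes are closed under both operations.

In (iii), one direction follows from (ii). Conversely, let $X$ be MTP2 and fix a finite grid. Let $\kappa_i(x,c)$ be the probability that $(1 - V_i) F_i(x\,-) + V_i F_i(x)$ lies in the $c$-th interval of the $i$-th axis. If $x < x'$ and $c < c'$, then $\kappa_i(x,c') \kappa_i(x',c) = 0$, so $\kappa_i$ is MTP2. For the same reason, each set $\{x : \kappa_i(x,c) = 1\}$ is an interval, and only finitely many $x$ lie in none of these sets. Thus $x \mapsto \kappa_i(x,\cdot)$ is constant on each member of a finite partition of $\R$ into intervals. Let $p(z)$ denote the cell probabilities of $X$ for these partitions. The cell probabilities of $U$ are then $\sum_z p(z) \prod_i \kappa_i(z_i,c_i)$. The summand is an MTP2 function of $(z,c)$, so the sum is an MTP2 function of $c$ by Lemma~\ref{Lem:4F}.
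\end{proof}

For an MTP2 copula $R = \LL(U)$, define the continuous functions
\[
	C(u) \ := \ \Pr(U \le u) , \qquad q_{ij}(x,y) \ := \ \Pr(U_i > x, U_j \le y)
\]
and the open sets
\[
	O_{ij} \ := \ \bigl\{ u : q_{ij}(u_i,u_j) > 0, \ q_{ji}(u_j,u_i) > 0 \bigr\} , \qquad
	O \ := \ \bigcap_{i < j} O_{ij} \ \subset \ (0,1)^d .
\]
Part~(ii) of the next lemma is a multivariate form of a technique of \cite{DM}, who write isotonic densities as suprema of ratios over intervals $(a,x]$.

\begin{Lemma}
\label{Lem:Local}
\textbf{(i)} If $a_k < u_k$ for all $k$, then
\[
	R((a,u]) \prod_{j < k} q_{kj}(u_k,u_j) \ \le \ \prod_k (u_k - a_k) .
\]
The same is true for any other ordering of the coordinates.\\[0.5ex]
\textbf{(ii)} $C$ is concave in each coordinate on $[0,1]^d$, and its one-sided partial derivatives $\partial_k^\pm C$ are positive on $O$. For $u \in O$ and $0 \le a_k < u_k$, $k \in [d]$, let
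\[
	\Delta_k(a,u) \ := \ \Pr(U \le u, U_k > a_k) , \qquad
	\gamma(a,u) \ := \ R((a,u]) \Big/ \prod_k \Delta_k(a,u) .
\]
Then
\begin{equation}
\label{eq:sup}
	g(u) \ := \ \lim_{a \uparrow u} \frac{R((a,u])}{\prod_k (u_k - a_k)}
	\ = \ \sup_a \gamma(a,u) \prod_k \partial_k^- C(u)
\end{equation}
exists and is finite, and $g$ is a Lebesgue density of the restriction of $R$ to $O$.
\end{Lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lem:Local}]
Let $A := (a,u]$, $B_j := \{w : w_d > u_d, w_j \le u_j\}$ and $B := \bigcap_{j < d} B_j$. Since $(B_1 \cap \cdots \cap B_{j-1}) \wedge B_j \subset B_1 \cap \cdots \cap B_j$, inequality~\eqref{eq:MTP2} gives $R(B) \ge \prod_{j<d} q_{dj}(u_d,u_j)$. Moreover,
\[
	A \wedge B \subset \{w : a_d < w_d \le u_d\} , \qquad
	A \vee B \subset \{w : a_j < w_j \le u_j \ \text{for} \ j < d\} .
\]
Hence $R(A) R(B) \le (u_d - a_d) \Pr(a_j < U_j \le u_j \ \text{for} \ j < d)$, and (i) follows by induction on $d$.

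The slope of $C$ in the $k$-th coordinate over $(x,y]$ equals $\Pr(U_j \le u_j \ \text{for} \ j \ne k \,|\, x < U_k \le y)$. By Lemma~\ref{Lem:Monotone}~(i), it does not increase when the interval moves to the right. This proves concavity. For $u \in O$, raising $u_d$ to $1$ increases $C$ by $R(B) > 0$. Thus $\partial_d^- C(u) \ge \partial_d^+ C(u) > 0$, and likewise for the other coordinates. In particular, $\Delta_k(a,u) > 0$. Next,
\[
	R((a,u]) / \Delta_k(a,u) \ = \ \Pr \bigl( U_j > a_j \ \text{for} \ j \ne k \,\big|\, U \le u, \, U_k > a_k \bigr)
\]
is isotonic in $a_k$ by Lemma~\ref{Lem:Monotone}~(i), and $\Delta_j(a,u)$ does not depend on $a_k$ for $j \ne k$. Consequently, $\gamma(a,u)$ is isotonic in $a$ and tends to its supremum as $a \uparrow u$. Together with $\Delta_k(a,u)/(u_k - a_k) \to \partial_k^- C(u) > 0$, this proves \eqref{eq:sup}. By (i), the limit is finite, and $R$ is locally bounded by a multiple of Lebesgue measure on $O$. Lebesgue's differentiation theorem identifies $g$ as a density.
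\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Structure}]
Steps~1 to 5 derive (ii) and the additional claims from (i). Step~6 is the converse.

\medskip\noindent
\textbf{Step 1: The linkage.} A point $v \in [0,1]$ lies in $N_{ij}$ if and only if the events $\{U_i \le v\}$ and $\{U_j \le v\}$ coincide almost surely. Hence $N_{ij} \cap N_{jk} \subset N_{ik}$. Density one at a point is preserved under finite intersections, so the sets $S_{ij}$ in the theorem form a linkage. Since $N_{ij}$ is closed, $S_{ij} \subset N_{ij}$. By Lebesgue's density theorem, $N_{ij} \setminus S_{ij}$ is a null set. Define the Borel sets
\[
	T_{ij} \ := \ \{u : u_i = u_j \in S_{ij}\} , \qquad G \ := \ \bigcap_{i < j} (O_{ij} \cup T_{ij}) .
\]

\noindent
\textbf{Step 2: $R(G) = 1$.} Fix $i < j$, and consider the closed subsets $Z := \{(x,y) : q_{ij}(x,y) = 0\}$ and $Z' := \{(x,y) : q_{ji}(y,x) = 0\}$ of $\R^2$. By Lemma~\ref{Lem:Local}~(i), applied to $(U_i,U_j)$ in both orders, $\LL(U_i,U_j)$ is absolutely continuous outside $Z \cap Z'$.

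If $(x,y) \in Z$, then the quadrant $(x,\infty) \times (-\infty,y)$ is contained in $Z$ and has probability zero. Countably many such quadrants cover the interior of $Z$. The boundary of $Z$ meets every line of slope $-1$ at most once, so it is a Lebesgue null set. The same arguments apply to $Z'$. Thus, almost surely, $(U_i,U_j)$ lies in both of the sets $Z, Z'$ or in neither.

In the latter case, $U \in O_{ij}$. On the unit square, $q_{ij}(x,y) - q_{ji}(y,x) = y - x$. Hence in the former case, $U_i = U_j \in N_{ij}$, and then $U \in T_{ij}$ almost surely.

\medskip\noindent
\textbf{Step 3: $G$ is contained in $L_S$ and closed under $\wedge$ and $\vee$.} Let $u \in O_{ij}$ and $v \in S_{ij}$. If $u_i \ge v \ge u_j$, then $q_{ij}(u_i,u_j) \le q_{ij}(v,v) = 0$, a contradiction. By symmetry, $u_i$ and $u_j$ are both greater or both smaller than $v$. This shows that $G \subset L_S$.

Now let $u, w \in O_{ij} \cup T_{ij}$. If $(u_i,u_j)$ and $(w_i,w_j)$ are comparable, then $u \wedge w$ and $u \vee w$ lie in $O_{ij} \cup T_{ij}$ trivially. Otherwise, say $u_i < w_i$ and $u_j > w_j$. By the previous paragraph, both points lie in $O_{ij}$. The function $q_{ij}$ is antitonic in its first and isotonic in its second argument. Hence for $(x,y) = (u_i,w_j)$ and for $(x,y) = (w_i,u_j)$,
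\[
	q_{ij}(x,y) \ge q_{ij}(w_i,w_j) > 0 , \qquad q_{ji}(y,x) \ge q_{ji}(u_j,u_i) > 0 .
\]
Thus $u \wedge w, u \vee w \in O_{ij}$.

\medskip\noindent
\textbf{Step 4: The function $h$.} Let $u \in G$. By Step~3, $u \in T_{ij}$ if and only if $u_i \in S_{ij}$. This relation between $i$ and $j$ defines a partition $\pi(u)$ of $[d]$. On each block $b$, the vector $u$ is constant with value in $E_b$. The number of blocks is
\[
	r(u) \ = \ \sum_{i=1}^d \frac{1}{\#\{j : u_i \in S_{ij}\}} .
\]
Since each summand depends on one coordinate only,
\begin{equation}
\label{eq:modular}
	r(u) + r(w) \ = \ r(u \wedge w) + r(u \vee w) \quad\text{for} \ u, w \in G .
\end{equation}
Let $M$ consist of the smallest elements of the blocks of $\pi(u)$. Let $O^M$ and $g^M$ be the set and the density of Lemma~\ref{Lem:Local} for the subvector $U_M$, with $O^M := (0,1]$ and $g^M := 1$ if $\#M = 1$. Then $u_M \in O^M$, and we claim that
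\begin{equation}
\label{eq:h}
	h(u) \ := \ \lim_{\eps \downarrow 0} \, \eps^{-r(u)} R((u - \eps\one, u]) \ = \ g^M(u_M) .
\end{equation}
Indeed, let $b$ be a block on which $u$ has the value $v$. The set $\bigcap_{i,j \in b} N_{ij}$ contains $v$ and has density one from the left at $v$. For small $\eps$ it therefore contains points $v - \eps_b'$ and $v - \eps_b''$ with $\eps_b' \le \eps \le \eps_b''$ and $\eps_b''/\eps_b' \to 1$ as $\eps \downarrow 0$. The events $\{v - \eps_b' < U_i \le v\}$, $i \in b$, coincide almost surely, and the same is true with $\eps_b''$. Hence $R((u - \eps\one,u])$ lies between the probabilities that $U_M$ falls into two boxes with upper corner $u_M$ and sides $\eps(1 + o(1))$. Now \eqref{eq:h} follows from \eqref{eq:sup}.

Set $h := 0$ outside $G$. Then $h$ is finite and Borel measurable. For $u, w \in G$, apply \eqref{eq:MTP2} to the cubes of side $\eps$ with upper corners $u$, $w$, $u \wedge w$ and $u \vee w$. By Step~3, \eqref{eq:modular} and \eqref{eq:h}, letting $\eps \downarrow 0$ shows that $h$ is an MTP2 function.

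\medskip\noindent
\textbf{Step 5: $h$ is a density.} Fix a partition $\pi$ with set of smallest elements $M$. Let $\iota : \R^M \to \R^d$ copy each coordinate to its whole block, and let $B$ be a Borel subset of $\{u \in G : \pi(u) = \pi\}$. If $U \in G$ and $\iota(U_M) \in B$, then $U_{\min b} \in E_b$ for all $b \in \pi$, which forces $U = \iota(U_M)$. By Step~2 and Lemma~\ref{Lem:Local},
\[
	R(B) \ = \ \Pr \bigl( U_M \in \iota^{-1}(B) \bigr)
	\ = \ \int_{\iota^{-1}(B)} g^M(z) \, \d z \ = \ \int_B h \, \d\lambda_\pi .
\]
For any partition $\pi'$, the measure $\lambda_{\pi'}$ is concentrated on points $u$ such that, for all $i$, the $\sim_{u_i}$-class of $i$ is its block in $\pi'$. Hence $\lambda_{\pi'}(B) = 0$ for $\pi' \ne \pi$, and $R(B) = \int_B h \, \d\Lambda_S$. This proves (ii).

The set $G \setminus O$ consists of points with ties, so it is a Lebesgue null set. Thus $g$, extended by zero outside $O$, is a density of the absolutely continuous part of $R$, and $R(O) = 1 - \tau(R)$. For \eqref{eq:envelope}, order the coordinates such that $u_1 \ge \cdots \ge u_d$. Then apply Lemma~\ref{Lem:Local}~(i) and the bound $q_{kj}(u_k,u_j) \ge u_j - u_k$.

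\medskip\noindent
\textbf{Step 6: The converse.} We show by induction on $d$ that the conclusion of Lemma~\ref{Lem:4F} holds for $\mu = \Lambda_S$ if $f_1, \ldots, f_4$ vanish outside $L_S$. Applying this to $1_A h$, $1_B h$, $1_{A'} h$ and $1_{B'} h$ then gives \eqref{eq:MTP2}. For $d = 1$ there is nothing new to prove.

Let $S'$ be the restriction of $S$ to indices in $[d-1]$. For a Borel function $f \ge 0$ vanishing outside $L_S$ and $z \in \R^{d-1}$, set
\[
	\bar{f}(z) \ := \ \int_{E_{\{d\}}} f(z,v) \, \d v + \sum_{v \notin E_{\{d\}}} f(z,v) .
\]
If $v \notin E_{\{d\}}$ and $f(z,v) > 0$, then $j \sim_v d$ and hence $z_j = v$ for some $j < d$. So only coordinates of $z$ contribute to the sum, and $\bar{f}$ is a Borel function vanishing outside $L_{S'}$.

Given $z$ and $z'$, apply Lemma~\ref{Lem:4F} in dimension one to the following measure: Lebesgue measure on $E_{\{d\}}$ plus counting measure on those coordinate values of $z, z'$ which are not in $E_{\{d\}}$. This shows that $\bar{f}_1, \ldots, \bar{f}_4$ satisfy \eqref{eq:4F}.

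It remains to check that $\int \bar{f} \, \d\Lambda_{S'} = \int f \, \d\Lambda_S$. For $b \subset [d-1]$, the set $E_b'$ belonging to $S'$ is the disjoint union of $E_b$ and $E_{b \cup \{d\}}$. Let $\pi'$ be a partition of $[d-1]$, and let $z$ have a constant value $v_b \in E_b'$ on each $b \in \pi'$. Call $b$ linked if $v_b \in E_{b \cup \{d\}}$. In that case $f(z,v) > 0$ forces $v = v_b$. There are three cases:
\begin{itemize}
\item If no block is linked, then $\bar{f}(z) = \int_{E_{\{d\}}} f(z,v) \, \d v$.
\item If exactly one block $b$ is linked, then $\bar{f}(z) = f(z,v_b)$.
\item If several blocks are linked, then their values differ, so $\bar{f}(z) = 0$.
\end{itemize}
Upon integration with respect to the summand of $\Lambda_{S'}$ for $\pi'$, the first case contributes $\int f \, \d\lambda_\pi$ with $\pi = \pi' \cup \{\{d\}\}$. The second case contributes the same integral with $\pi$ obtained by adding $d$ to $b$. Every partition of $[d]$ arises exactly once in this way.
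\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{Cor:Pairs}]
Clearly (i) implies (ii). Under (ii), each pair $(U_i,U_j)$ has a Lebesgue density, which gives (iii).

Assume (iii). Since $U \in L_S$ almost surely, $U_i \in S_{ij}$ entails a tie. So for $i \ne j$, the sets $S_{ij}$ and $N_{ij}$ are null sets, whence $S_{ij} = \emptyset$. Thus $G = O$, and $h$ in \eqref{eq:h} is a Lebesgue density of $R$.

Let $x$ be an atom of $P_i$ and $D := (F_i(x\,-), F_i(x))$. Given $U_i \in D$, the variable $U_i$ is uniform on $D$ and independent of the other coordinates. Hence $q_{ij}(\cdot,u_j)$ and $q_{ji}(u_j,\cdot)$ are affine and nonnegative on the open interval $D$, so each is positive either everywhere or nowhere on $D$. Together with \eqref{eq:h}, this shows that $h(u)$ does not depend on $u_i \in D$.

Now let $X'$ have distribution $\bigotimes_i P_i$. Its transform $U'$ under \eqref{eq:transform} is uniform on the cube. Almost surely $h(U') = \tilde{h}(X')$, where $\tilde{h}(x)$ is the value of $h$ at the point with coordinates $(F_i(x_i\,-) + F_i(x_i))/2$. The function $\tilde{h}$ is MTP2, and $\Pr(X \in B) = \Ex(1_B(X') h(U')) = \Ex(1_B(X') \tilde{h}(X'))$ for all Borel sets $B$.
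\end{proof}

\subsection{Proofs for Section~\ref{Sec:Limits}}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:TV}]
The limit $R$ is an MTP2 copula by Lemma~\ref{Lem:Basic}. We use the notation of Lemma~\ref{Lem:Local}, with an index $n$ for objects belonging to $R_n$. All box probabilities converge, because $R$ has continuous marginals.

Let $u \in O$. Then $u \in O_n$ for large $n$, and $\gamma_n(a,u) \to \gamma(a,u)$ for each $a$. By concavity, $\partial_k^- C_n(u) \ge (C_n(u + s e_k) - C_n(u))/s$ for small $s > 0$. Hence $\liminf_n \partial_k^- C_n(u) \ge \partial_k^+ C(u)$, and \eqref{eq:sup} gives
\[
	\liminf_{n \to \infty} g_n(u) \ \ge \ \sup_a \gamma(a,u) \prod_k \partial_k^+ C(u) .
\]
By concavity and Fubini's theorem, $\partial_k^+ C = \partial_k^- C$ almost everywhere. So $\liminf_n g_n \ge g$ almost everywhere on $O$, and outside $O$ this is trivial. Finally, for any Borel set $B$,
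\[
	R(B) - R_n(B) \ \le \ \tau(R) + \int (g - g_n)^+(u) \, \d u ,
\]
and the integral tends to zero by dominated convergence.
\end{proof}

\begin{Lemma}
\label{Lem:Transform}
Let $U^n$ and $U$ be obtained from $(X^n,V^n)$ and $(X,V)$ by \eqref{eq:transform}, where $(X^n,V^n) \to (X,V)$ almost surely. If the distribution function $F_{ni}$ of $X^n_i$ converges uniformly to $F_i$, then $U^n_i \to U_i$ in probability.
\end{Lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lem:Transform}]
Since $F_i$ is upper semicontinuous, $(F_i(X^n_i) - F_i(X_i))^+ \to 0$ almost surely. By Fubini's theorem and uniform convergence,
\[
	\Ex F_i(X^n_i) \ = \ 1 - \Ex F_{ni}(X_i\,-) \ \to \ 1 - \Ex F_i(X_i\,-) \ = \ \Ex F_i(X_i) .
\]
Hence $F_i(X^n_i) \to F_i(X_i)$ in mean, and the same holds for $F_{ni}(X^n_i)$. The left limits are treated in the same way, using lower semicontinuity.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{Cor:TV}]
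By Skorokhod's representation theorem and Lemma~\ref{Lem:Transform}, the copulas $R_n$ of $X^n$ converge weakly to the copula $R$ of $X$. By Theorem~\ref{Thm:TV} they converge in total variation. Let $T_n$ and $T$ denote taking images under $(F_{ni}^{-1})_i$ and $(F_i^{-1})_i$, so that $\LL(X^n) = T_n R_n$ and $\LL(X) = TR$. These maps do not increase total variation distances. It thus suffices to show that $T_n R \to TR$, and here we may replace $R$ with a distribution having a continuous density $\tilde{g}$ on $[0,1]^d$. Then $T_n R$ has the density
\[
	x \ \mapsto \ \Ex \tilde{g} \Bigl( \bigl( (1 - V_i) F_{ni}(x_i\,-) + V_i F_{ni}(x_i) \bigr)_{i} \Bigr)
\]
with respect to $\bigotimes_i \LL(X^n_i)$, and likewise for $TR$. These bounded densities converge uniformly, and the product measures converge in total variation.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Conditional}]
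Let $\eta := (2d+1)\delta$. For any isotonic $w : \R^d \to [0,1]$, Lemma~\ref{Lem:Shift} gives
\begin{equation}
\label{eq:swap}
	\Ex |w(U) - w(U')| \ \le \ \Ex \bigl( w(U + \delta\one) - w(U - \delta\one) \bigr) + \delta \ \le \ \eta .
\end{equation}
Let $f, k$ be the isotonic versions of the conditional expectations of $\phi(U), \chi(U)$ from Lemma~\ref{Lem:Monotone}~(iii), and let $f', k'$ be those for $U'$. These four functions depend only on the coordinates in $K$. Write $x \approx y$ if $|x - y| \le \eta$. Products of nonnegative isotonic functions are isotonic, so \eqref{eq:swap} yields
\begin{align*}
	\Ex (fk)(U) \ = \ \Ex (\phi k)(U) \ &\approx \ \Ex (\phi k)(U') \ = \ \Ex (f'k)(U') \\
	&\approx \ \Ex (f'k)(U) \ = \ \Ex (f'\chi)(U) \\
	&\approx \ \Ex (f'\chi)(U') \ = \ \Ex (f'k')(U') .
\end{align*}
Together with $\Ex (\phi\chi)(U) \approx \Ex (\phi\chi)(U')$, this proves \eqref{eq:cond2}. The first line with $k = f$, followed by \eqref{eq:swap} for $f$, shows that
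\[
	\Ex f(U)^2 \ \approx \ \Ex f'(U') f(U') \ \approx \ \Ex f'(U') f(U) .
\]
By symmetry, $\Ex f'(U')^2$ is within $2\eta$ of the same number. Expanding the square gives \eqref{eq:cond1}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Closed}]
In \eqref{eq:transform}, $U_K$ is a function of $(X_K,V_K)$ and determines $X_K$ almost surely. Hence $(X, V_I, V_J)$ has the same conditional distribution given $U_K$ as given $X_K$. Applied to $X^n$, this shows that $U^n_I \ind U^n_J \,|\, U^n_K$.

By tightness and Skorokhod's theorem, we may assume that along a subsequence, $(X^n,V^n,U^n) \to (X,V,\tilde{U})$ almost surely. Here $V$ is uniform and independent of $X$, and $\tilde{U}$ is MTP2 with uniform marginals. Apply \eqref{eq:cond2} to the averages of the coordinates in $I$ and in $J$, truncated to $[0,1]$. By Lemma~\ref{Lem:Monotone}~(iv), $\tilde{U}_I \ind \tilde{U}_J \,|\, \tilde{U}_K$.

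If $u_n \to u \in (0,1)$ and $F_i^{-1}$ is continuous at $u$, then $F_{ni}^{-1}(u_n) \to F_i^{-1}(u)$. Thus $X_i = F_i^{-1}(\tilde{U}_i)$ almost surely for all $i$, so $X_I \ind X_J \,|\, \tilde{U}_K$. By Lemma~\ref{Lem:Transform}, $\tilde{U}_K = U_K$ almost surely. The first paragraph now allows us to replace $\tilde{U}_K$ with $X_K$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Test}]
The first claim follows from Lemma~\ref{Lem:Monotone}~(iii) and (iv), applied to $(\Phi(X_i))_i$. For the second one, define $t > 0$ by $(2m+4) e^{-nt^2} = \alpha$.

An empirical distribution function deviates by more than $t$ in supremum norm with probability at most $2 e^{-2nt^2}$ \citep{M}. Hence, except with probability $2m e^{-2nt^2}$, the value of $F_k$ at the $c$-th cut point is within $t$ of $c/\ell$ for all $c$ and all $k \in K$. We condition on a first half of the sample with this property. In terms of $U_K = (F_k(X_k))_{k \in K}$, the cells are then, up to null sets, boxes with sides at most $s := 1/\ell + 2t$.

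For a cell $Q$ of positive probability, $c_Q := \Cov(\xi,\zeta \,|\, Q)$ lies in $[0,1/4]$ by Lemma~\ref{Lem:Monotone}~(ii). Let $f(U)$ and $k(U)$ be isotonic versions of $\Ex(\xi \,|\, U_K)$ and $\Ex(\zeta \,|\, U_K)$. Then
\[
	\psi_* \ := \ \sum_Q \Pr(Q) c_Q \ = \ \psi + \sum_Q \Pr(Q) \Cov(f(U), k(U) \,|\, Q) .
\]
The last covariance is nonnegative and at most a quarter of the oscillation of $f$ on $Q$. This oscillation is at most $f(u + s\one_K) - f(u - s\one_K)$ for every $u \in Q$. By Lemma~\ref{Lem:Shift},
\[
	0 \ \le \ \psi_* - \psi \ \le \ ms/2 \ = \ m/(2\ell) + mt .
\]

Let $n_Q$ count the observations of the second half in $Q$, and let $\bar{c} := n^{-1} \sum_Q n_Q c_Q$. By Hoeffding's inequality, $|\bar{c} - \psi_*| \le t$ except with probability $2 e^{-nt^2}$. Given the cells of all observations, $n \hat\psi$ is a sum of at most $n/2$ independent variables in $[-1,1]$, and the conditional mean of $\hat\psi$ is
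\[
	\frac{1}{n} \sum_Q 2 \lfloor n_Q/2 \rfloor c_Q \ \in \ \bigl[ \bar{c} - \ell^m/(4n), \, \bar{c} \bigr] .
\]
Again by Hoeffding's inequality, $\hat\psi$ is within $t$ of this mean except with probability $2 e^{-nt^2}$. The errors add up to $\delta_n$, and the exceptional probabilities add up to at most $\alpha$.
\end{proof}

\end{document}
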